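\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Dopt}{\Delta_{\mathrm{opt}}}
\newcommand{\Davg}{\Delta_{\mathrm{avg}}}

\title{Age-optimal Sampling and Transmission Scheduling in Heterogeneous Multi-Source Systems Is EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to minimize the weighted average \emph{age of information} when several sources share one channel and a decision maker chooses both when to sample and whom to serve. For equal weights and a common service time distribution, Bedewy, Sun, Kompella, and Shroff showed that it is optimal to serve the oldest source. We prove that without this symmetry the problem is EXPTIME-complete, even if every source needs either exactly one slot, or one or two slots with equal probability. Hence no polynomial-time algorithm computes the optimal age, and this conclusion rests on no unproved conjecture. When every service takes one slot, we prove that the problem is PSPACE-complete and that every optimal cyclic schedule can be exponentially long. This also determines the complexity of the classical broadcast and maintenance scheduling problems with linear costs. Finally, for random service times, we show that approximating the optimal age to inverse-polynomial accuracy is PSPACE-hard, and that optimal controllers of polynomial size do not always exist unless PSPACE $=$ EXPTIME.
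\end{abstract}

\section{Introduction}

The \emph{age of information} measures how old the newest sample available at a destination is. It has become a standard design objective for sensor networks, vehicular networks, and remote control, where a late update loses much of its value. The first analyses computed the age in queues fed by random update arrivals \cite{KYG,YK}. Later work let the transmitter generate samples at will, and found that it can pay to leave the channel idle \cite{Yates,Sun}.

Bedewy et al.\ \cite{BSKS,BSKSj} brought the generate-at-will model to multiple sources with random service times. Their sources have equal weights and one service time distribution. They proved that the Maximum Age First (MAF) scheduler is optimal for every sampler, and obtained the optimal sampler by dynamic programming on the vector of ages. They also pointed out that this dynamic program suffers from the curse of dimensionality.

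For sources that differ in importance or in service time, the literature offers policies with performance guarantees \cite{Kadota,SV}, index policies \cite{Kadota,MKS}, and optimal cyclic schedules for two sources \cite{GAU}. The case of unit service times is older than the age metric. It is the broadcast problem of Ammar and Wong \cite{AW} and the maintenance problem of Anily, Glass, and Hassin \cite{AGH}, and it has a polynomial-time approximation scheme \cite{KSY}. On the negative side, NP-hardness was shown for variants with service costs \cite{BBNS}, unequal lengths \cite{KS}, or interference constraints \cite{HYE}. For unit service times it follows from the recent NP-hardness of dense pinwheel scheduling \cite{KM,KLS}, by giving weight $1/k^2$ to a task of period $k$. These results leave room for optimal schedules that are short, and for optimal rules that are hard to find but easy to run. We therefore ask whether the exponential cost of dynamic programming can be avoided at all. Our contributions are the following.

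\begin{itemize}
\item We prove that minimizing the weighted average age is EXPTIME-complete (Theorem~\ref{thm:exp}). Two service time distributions suffice: the constant $1$ and the uniform distribution on $\{1,2\}$. Thus, for some $c>0$, every exact algorithm takes time at least $2^{|I|^c}$ on infinitely many inputs $I$.

\item We prove that the problem is PSPACE-complete when all service times equal one, so that the instance is just a list of weights (Theorem~\ref{thm:pspace}). There are such instances with $m$ sources in which every optimal cyclic schedule has period $2^{m^{\Omega(1)}}$. In both theorems, the weights are ratios of polynomially bounded integers.

\item For random service times, we prove that approximation within a factor $1+1/\poly(m)$ is PSPACE-hard (Theorem~\ref{thm:apx}). We also rule out optimal controllers of polynomial size, however long one may spend designing them, unless PSPACE $=$ EXPTIME (Theorem~\ref{thm:ctrl}).
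\end{itemize}

To our knowledge, no hardness beyond NP was known for any of these problems. Papadimitriou and Tsitsiklis \cite{PT} proved EXPTIME-completeness for closed queueing networks and PSPACE-hardness for restless bandits, but their inputs contain routing or transition tables that can be programmed. The closest work is the proof by Fotakis et al.\ \cite{Fotakis} that pinwheel scheduling is PSPACE-complete. Our simulation shares its outline with theirs: it starts from Orlin's periodic formulas \cite{Orlin}, stores two banks of variables, labels residue classes by primes, and forces the order of the labels up to reflection. Their problem has hard deadlines and no randomness, and their reduction uses exponentially large numbers. Here every constraint must come from a linear cost, and a source has at most one slot of freedom. Randomness enters through the interactive proofs of \cite{LFKN,Shamir,Shen}, run for exponentially many rounds in the spirit of \cite{Condon,GKR}. We need them to remain sound when the prover may turn random zeros into ones, because a scheduler can always treat a short service as a long one.

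\section{Model and Formulation}

\subsection{Notations}
We write $\Z_P$ for the integers modulo $P$, and $\|c\|$ for the distance from $c$ to the nearest multiple of $P$. Slot $t$ is the interval $[t,t+1)$, and a \emph{window} is a set of consecutive slots. All reductions are polynomial-time many-one reductions. Recall that $\mathrm{P}\subseteq\mathrm{NP}\subseteq\mathrm{PSPACE}\subseteq\mathrm{EXPTIME}$, and that $\mathrm{P}\ne\mathrm{EXPTIME}$ by the time hierarchy theorem \cite{HS}.

\subsection{System Model}
We use the model of \cite{BSKS} with integer times, weights, and source-dependent service. There are $m$ sources and one error-free, non-preemptive channel. Source $l$ has a rational weight $w_l>0$. Its service time $Y_l$ takes finitely many positive integer values, with rational probabilities. Service times are independent, a sample is taken when its transmission starts, and deliveries are acknowledged at once. The age of source $l$ is
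\[
\Delta_l(t)=t-U_l(t),
\]
where $U_l(t)$ is the sampling time of its newest delivered packet and $U_l(0)=0$.

A \emph{unit source} has $Y_l=1$. A \emph{coin source} has $Y_l$ uniform on $\{1,2\}$, and a transmission that takes two slots is \emph{long}. A \emph{unit instance} has only unit sources. A \emph{coin instance} has only unit and coin sources.

\subsection{Decision Policies}
A \emph{decision epoch} is an integer time at which the channel is free. At each decision epoch, a policy $\pi$ either waits for one slot or starts a transmission from a source of its choice. It may use the whole past and private randomness. A \emph{cyclic schedule} repeats a fixed finite list of decisions.

\subsection{Optimization Problem}
The weighted average age of a policy and its optimal value are
\begin{equation}\label{eq:obj}
\Davg(\pi)=\limsup_{t\to\infty}\frac1t\,\E\int_0^t\sum_l w_l\Delta_l(s)\,ds,
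\qquad \Dopt=\inf_\pi\Davg(\pi).
\end{equation}
Given an instance and a rational number $\beta$, written in binary, the problem \textsc{MinAge} asks whether $\Dopt\le\beta$.

\section{Complexity of the Optimal Decision Policy}

We begin with upper bounds. We then choose weights for which a lower bound on the age is attained exactly when each source is sampled at prescribed intervals. Most of the work lies in showing that a policy can keep to these intervals only by carrying out a given computation.

\subsection{Dynamic Programming}

\begin{proposition}\label{prop:upper}
\textsc{MinAge} is in EXPTIME. For unit instances it is in PSPACE.
\end{proposition}
\begin{proof}
We show that truncating the ages at an exponentially large level does not change the optimal value. See Appendix~\ref{app:upper}.
\end{proof}

\subsection{Mapping the Age to Gap Constraints}

A \emph{gap} of a source is the time between two consecutive samples, with time $0$ counted as a sample. In our instances, each source $l$ has integers $k_l\le k_l'\le k_l+1$, and a gap is \emph{legal} if it equals $k_l$ or $k_l'$. Source $0$, the \emph{background}, is a unit source with $(k_0,k_0')=(1,2)$. All other sources are called \emph{light} and have $k_l\ge2$. We set
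\begin{equation}\label{eq:weights}
w_l=\frac{2}{k_lk_l'}\ \text{ for a unit source},\qquad
w_l=\frac{4}{k_lk_l'}\ \text{ for a coin source},
\end{equation}
and
\[
\gamma_l=\frac{k_l+k_l'}{2}+\E[Y_l],\qquad
\Delta^*=\sum_l w_l\gamma_l-1,\qquad \kappa=\frac12\min_l w_l .
\]
The use of weights to prescribe periods goes back to \cite{BBNS}. The background lets us leave slots unused by the light sources at no extra cost.

A light transmission that starts in slot $t$ has \emph{footprint} $\{t,t+1\}$. It \emph{covers} its footprint and, if it is long, also slot $t+2$. Thus it covers its service slots and one more.

\begin{definition}
Slot $t$ is a \emph{fault} if one of the following holds:
\begin{itemize}
\item[(F1)] the channel is idle in slot $t$;
\item[(F2)] a light transmission starts at time $t$ and another one ends at time $t$;
\item[(F3)] a light source $l$ is sampled at time $t$ after a gap smaller than $k_l$;
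\item[(F4)] a light source $l$ is not sampled at time $t$, and its last sample is at least $k_l'$ old.
\end{itemize}
A window without faults is \emph{clean}.
\end{definition}

In a clean window, the light sources have legal gaps and cover disjoint sets of slots. A \emph{skip} is a gap of a light unit source that is the sum of two legal gaps.

\begin{proposition}\label{prop:gaps}
With the weights \eqref{eq:weights}, the following hold.
\begin{itemize}
\item[(i)] Every policy satisfies
$\Davg(\pi)\ge\Delta^*+\kappa\limsup_{t\to\infty}\E[\text{number of faults before }t]/t$.
\item[(ii)] Suppose that $\pi$ never waits and that its light transmissions cover disjoint sets. Suppose that every light source is sampled infinitely often, with a bounded first gap and with every later gap legal or a skip. If the expected number of skips before $t$ is at most $\epsilon t+O(1)$, then $\Davg(\pi)\le\Delta^*+2\epsilon$.
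\end{itemize}
\end{proposition}
\begin{proof}
We write the area under the age curves as $\Delta^*t$ plus a quadratic penalty for each gap. See Appendix~\ref{app:gaps}.
\end{proof}

\subsection{The Computation to Be Simulated}

Let $\Phi(x,x')$ be a formula in conjunctive normal form, with nonempty clauses, in $x,x'\in\{0,1\}^\nu$. A \emph{run} is a sequence of states $x^0,x^1,\ldots$ such that $\Phi(x^{f-1},x^f)$ holds for all consecutive states. The first bit $x_1^f$ will be the policy's report on whether a certain transmission was long. The policy will be able to overstate this bit, but not to understate it.

\begin{proposition}\label{prop:checker}
Let $L\in\mathrm{EXPTIME}$. Given a word $\omega$ and an integer $W=2\cdot3^j$ with $j\ge1$, one can compute in time $\poly(|\omega|,W)$ a formula $\Phi$ and an integer $T=JW$ with the properties below. Here $J\le2^{\poly(|\omega|)}$ does not depend on $W$, and $J\le\poly(|\omega|)$ can be achieved if $L\in\mathrm{PSPACE}$.
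\begin{itemize}
\item[(i)] Every run $x^0,\ldots,x^{2T}$ contains a state with $x_1^f=0$.
\item[(ii)] Let $\omega\in L$, and let $B_1,B_2,\ldots$ be independent fair bits. There is an infinite run in which $x^f$ is a function of $B_1,\ldots,B_f$ and $\Prob(x_1^f<B_f)\le e^{-W/18}$ for all $f\ge1$.
\item[(iii)] Let $\omega\notin L$, and let $(\mathcal H_f)$ be a filtration. Suppose that $B_f$ is an $\mathcal H_{f+1}$-measurable bit that is fair given $\mathcal H_f$, and that $x^f$ is $\mathcal H_{f+3}$-measurable. Then
\[
\Prob\big(x^0,\ldots,x^{2T}\text{ is a run and }x_1^f\ge B_f\text{ for }0\le f\le 2T\big)\le16\,T^2\,2^{-W/3}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
The formula describes a polynomial-space verifier that reads its challenges from the reports and rejects any challenge with too many ones. See Appendix~\ref{app:checker}.
\end{proof}

\subsection{Simulating a Formula by Sources}

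\subsubsection{The board}
Fix $\Phi$. Let $D$ be the larger of $2\nu$ and the number of clauses, and put
\[
\theta=16D,\qquad n=15\theta+1,\qquad N=n(n+1).
\]
A \emph{cell} is a pair $(r,y)\in\Z^2$, with \emph{column} $r$ and \emph{height} $y$. For even $y$, \emph{lane} $y$ of a column consists of its cells at heights $y$ and $y+1$. We will declare some lanes \emph{open}; all other cells are \emph{closed}. We describe frame $0$. Frame $f\in\Z$ is obtained by applying the \emph{frame shift} $(r,y)\mapsto(r+N,y+\theta)$ $f$ times.

A \emph{walk of stride $d$} is a sequence of cells in which $(r,y)$ is followed by $(r+d,y)$ or $(r+d,y+1)$, and whose \emph{footprints} $\{(r,y),(r,y+1)\}$ contain only open cells.

The open lanes lie on \emph{lines}. A \emph{variable line} with index $a$ has stride $n+1$, and its step $s$ is column $s(n+1)-a$. Every other line has an index $b$ and stride $n$, and its step $s$ is column $sn+b$. A line of stride $d$ has $n'=N/d$ steps per frame. Modulo $N$, lines of equal stride and different indices share no column. Lines $a$ and $b$ share exactly one column, which is step $a+b$ of both.

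Each line in the table below has an anchor step $s_0$ and a set $O$ of \emph{options}. With $o=\min O$, it opens the following lanes:
\begin{itemize}
\item \emph{Anchor} (step $s_0$): lane $o$.
\item \emph{Fan} (steps $s_0+1,\ldots,s_0+\theta$): all lanes from $o$ to $\max O$.
\item \emph{Hold} (steps $s_0+\theta+1,\ldots,s_0+n'-\theta$): the lanes in $O$.
\item \emph{Ramp} (steps $s_0+n'-\theta+1,\ldots,s_0+n'-1$): all lanes from $o$ to $o+\theta$.
\end{itemize}
Frame $f$ stores a state $x^f$ and a duplicate $\bar x^f$.

\begin{center}
\begin{tabular}{llll}
\toprule
One line for each & Index & $s_0$ & Options\\
\midrule
variable $x_v^0$, $1\le v\le\nu$ & $a=v-1$ & $0$ & $8v+\{0,4\}$\\
variable $\bar x_v^0$, $1\le v\le\nu$ & $a=\nu+v-1$ & $4\theta$ & $8v+\theta/2+\{0,4\}$\\
clause of $\Phi(\bar x^{-1},x^0)$ & distinct $b\in[2\theta,2\theta+D)$ & $0$ & one per literal\\
of the $2\nu$ clauses of $x^0=\bar x^0$ & distinct $b\in[6\theta,6\theta+D)$ & $0$ & one per literal\\
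\bottomrule
\end{tabular}
\end{center}

The lower option of a variable means $0$ and the upper one means $1$. By the frame shift, the options of $\bar x_v^{-1}$ are $8v-\theta/2+\{0,4\}$. The option of a clause for a literal is the height that makes this literal \emph{false}. All options are multiples of $4$, and $\max O-o<\theta$.

There is one more line, the \emph{coin line}, with $b=1$. For $0\le s\le n$, put
\[
y_s=6+\min\{\max\{s-\theta,0\},\theta\}.
\]
At step $s$, the coin line opens the two lanes that contain the heights $y_s,y_s+1,y_s+2$. It meets the line of $x_1$ in column $n+1$, which is step $1$ of both. We call this column the \emph{gate}. Its open cells have heights $6,\ldots,13$.

\begin{lemma}\label{lem:board}
The board has the following properties.
\begin{itemize}
\item[(i)] A walk of stride $n$ or $n+1$ with more than $n+1$ steps follows a line of that stride. If two walks traverse the same frame of the same line, their footprints intersect.
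\item[(ii)] Suppose that one walk per line traverses frames $f_0,\ldots,f_1$, with disjoint footprints. Then each walk keeps one option throughout each hold phase, and the resulting states $x^{f_0},\ldots,x^{f_1}$ form a run. If $x_1^f=0$, then at the gate of frame $f$ the coin walk has height $6+f\theta$ and the walk of $x_1$ has height $8+f\theta$.
\item[(iii)] Every run arises from walks with disjoint footprints, in which the coin walk follows $y_s$ and nothing before the gate of frame $f$ depends on $x^f,x^{f+1},\ldots$. The cell just above a footprint of the coin walk is open. It lies in another footprint only at the gate of a frame with $x_1^f=0$.
\end{itemize}
\end{lemma}
\begin{proof}
A clause walk collides with a variable walk exactly when it has chosen a false literal. See Appendix~\ref{app:board}.
\end{proof}

\subsubsection{The sources}
An instance cannot declare a slot closed. We must fill the closed cells with other sources, and the policy is free to choose where these go. The following construction removes enough of that freedom.

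The open cells of frame $0$ satisfy
\begin{equation}\label{eq:range}
-D\le r\le 3N/2,\qquad -\theta\le y\le2\theta .
\end{equation}
The \emph{band} is the set of cells with $-5\theta\le y-\theta\lfloor r/N\rfloor<5\theta$. By \eqref{eq:range}, it contains every cell within $n+1$ columns and two units of height of an open cell.

Since $N\equiv2\pmod{15}$, there is a least even $K\ge300\theta$ such that
\[
P=NK+\theta\equiv1\pmod{15}.
\]
The \emph{residue} of $(r,y)$ is $rK+y\in\Z_P$. Two cells of the band have the same residue exactly when they differ by frame shifts. Let $V\subset\Z_P$ be the set of residues of the band, and $F\subset V$ that of the open cells. The number $P$ is even. For even $c\in\Z_P$, we call $\{c,c+1\}$ \emph{lane} $c$. Both $V$ and $F$ are unions of lanes.

Let $S=200P$ and $\Omega=3PS^2$. We label the lanes with the smallest primes above $\Omega$. All lanes in $V$ get one label $p_0$, and every other lane gets its own \emph{private} label. Put $Q=Pp_0$. An integer $k$ is \emph{generic} for a label $p$ if
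\begin{equation}\label{eq:generic}
sk\not\equiv j\pmod p\qquad\text{for all }1\le s\le S\text{ and }|j|\le S+1 .
\end{equation}
Choose $M>3N$ with $p_0M\equiv1\pmod{3N}$, and put
\[
R=QM,\qquad \hat K=\frac{R-\theta}{N}=K+P\,\frac{p_0M-1}{N}.
\]
We require that no private label divides $M$, and that $n\hat K$ and $(n+1)\hat K$ are generic for every private label. Note that $\hat K\equiv K\pmod P$, and that the frame shift adds $R$ to $r\hat K+y$.

For $q\in\{3,5\}$, let $e_q\in\Z_P$ satisfy $qe_q=-1$. The \emph{$q$-orbit with base} $t\in\Z_P$ consists of the $q$ footprints $\{t+ie_q,t+ie_q+1\}$, $0\le i<q$.

The light sources are as follows.
\begin{itemize}
\item \textbf{Walls.} For each private label $p$, there are $p-11$ sources with $k=k'=Pp$. For the label $p_0$, there are $(p_0|V|-|F|)/2$ sources with $k=k'=Q$.
\item \textbf{Tokens.} For each line, of stride $d$, there are $M-2$ sources with $(k,k')=(d\hat K,d\hat K+1)$. Their only \emph{own label} is $p_0$.
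\item \textbf{Links.} There is one source for each $3$-orbit or $5$-orbit that has an even base and avoids $V$.
\item \textbf{Probes.} For each lane $c$ in $F$, there are two sources, for the $3$-orbits with bases $c$ and $c-2e_3$.
\end{itemize}
The own labels of a link or probe are the labels of the lanes that its $q$-orbit meets. Let $A$ be the product of its own private labels, multiplied by $P$ for a link and by $R$ for a probe. Its legal gaps are $k$ and $k+1$, where $k\ge A$, $A$ divides $qk+1$, and $k$ is generic for every label that is not its own.

Adding the background and using the weights \eqref{eq:weights}, we obtain two instances. In $I_{\rm unit}(\Phi)$, all sources are unit sources. In $I_{\rm coin}(\Phi)$, the $M-2$ tokens created for the coin line are coin sources instead.

\begin{lemma}\label{lem:arith}
The construction has the following properties.
\begin{itemize}
\item[(i)] If $c,c'\in V$ come from different columns modulo $N$, then $\|15(c-c')\|\ge1000$. If $c$ and $c+ue_3$ are in $V$ and $|u|\le100$, then $3$ divides $u$.
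\item[(ii)] A $q$-orbit with even base $t$ meets the $(3q-1)/2$ lanes $t+2ie_q$ with $-(q-1)/2\le i\le q-1$, each through one footprint, and no others. A $q$-orbit with odd base meets $(3q+1)/2$ lanes.
\item[(iii)] The required $M$ and gaps exist and can be found in polynomial time. The number of sources and all $k_l'$ are at most $\poly(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:arith}.
\end{proof}

\subsubsection{Structure of clean schedules}
The intended schedule interleaves $M$ copies of the board. The tokens use $M-2$ of them, and the probes use the other two.

\begin{proposition}\label{prop:yes}
If $\Phi$ has an infinite run, then $I_{\rm unit}(\Phi)$ has $\Dopt=\Delta^*$. If $\Phi$ has a run as in Proposition~\ref{prop:checker}(ii), then $I_{\rm coin}(\Phi)$ has $\Dopt\le\Delta^*+2e^{-W/18}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:yes}.
\end{proof}

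For the converse, let $\Lambda_0=3\max_l(k_l')^2$. Consider a clean window of at least $\Lambda_0$ slots in either instance. We disregard transmissions that start within three slots of its ends. Each wall transmits periodically in the window. Extend these patterns to all of $\Z$, and call a slot \emph{blocked} if a wall covers it. The other light transmissions in the window cover only unblocked slots.

\begin{proposition}\label{prop:layout}
The first $\Lambda_0$ slots of a clean window determine a renumbering $t\mapsto\pm t+t_0$ of the slots and, for each token, a line and an offset $\tau\in[0,R)$, with the following properties. For a token with offset $\tau$, identify each cell $(r,y)$ of the band with the renumbered slot $\tau+r\hat K+y$, and call $\lfloor\tau/Q\rfloor$ its \emph{copy}.
\begin{itemize}
\item[(i)] The closed cells of the band are blocked. Throughout the window, the footprints of the token are those of a walk along its line.
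\item[(ii)] Two tokens of the same copy never cover the same cell.
\item[(iii)] Some copy has exactly one token on every line. If all coin sources of $I_{\rm coin}(\Phi)$ are on the coin line, this copy can be chosen to contain one of them.
\end{itemize}
\end{proposition}
\begin{proof}
Walls with different labels must use different lanes. The links force these lanes into the intended order, and the probes force the unblocked slots over $V$ to lie over $F$. This confines the tokens to the board, and counting gives a complete copy. See Appendix~\ref{app:layout}.
\end{proof}

By \eqref{eq:range}, every token traverses frame $f$ within the renumbered slots
\begin{equation}\label{eq:timing}
\big((f-1)R,\ (f+3)R\big),
\end{equation}
and the gate of frame $f$ comes after slot $fR$. Put
\[
\Lambda=\Lambda_0+(2T+6)R .
\]
In a clean window of $\Lambda$ slots, the part after the first $\Lambda_0$ slots therefore contains $2T+1$ consecutive frames of all tokens. After changing $t_0$ by a multiple of $R$, these are frames $0,\ldots,2T$. By Lemma~\ref{lem:board}(ii), the copy in Proposition~\ref{prop:layout}(iii) then \emph{displays} a run $x^0,\ldots,x^{2T}$.

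\subsection{Unit Service Times}

\begin{theorem}\label{thm:pspace}
\textsc{MinAge} is PSPACE-complete for unit instances, even if all weights are ratios of integers bounded by a fixed polynomial in $m$. Moreover, for some $c>0$ there are unit instances with arbitrarily large $m$ in which every optimal cyclic schedule has period at least $2^{m^c}$.
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:upper}. Let $L\in\mathrm{PSPACE}$, and fix a polynomial-space machine for $L$. Given $\omega$, choose $T$ larger than its running time, with $2^{|\omega|}\le T\le2^{\poly(|\omega|)}$. As in \cite{Orlin}, we encode a repeated computation. A state consists of a configuration and a counter modulo $T$. A step advances both, and halted configurations stay fixed. When the counter returns to $0$, the configuration must be accepting and is reset to the initial one. Adding the gate values of a circuit for this test to $x'$ gives a formula $\Phi$ of polynomial size.

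If $\omega\in L$, there is an infinite run, so $I_{\rm unit}(\Phi)$ has $\Dopt=\Delta^*$. If $\omega\notin L$, there is no run $x^0,\ldots,x^{2T}$. Then no window of $\Lambda$ slots is clean, and Proposition~\ref{prop:gaps}(i) gives $\Dopt\ge\Delta^*+\kappa/\Lambda$. We take $\beta=\Delta^*$. The bound on the weights follows from Lemma~\ref{lem:arith}(iii) and $m\ge D$.

Now let $\omega\in L$, and consider an optimal cyclic schedule of period $\Pi$. Its faults are eventually periodic, so by Proposition~\ref{prop:gaps}(i) they eventually stop. A shift by $\Pi R$ slots preserves the schedule and moves each token by $\Pi$ frames. Hence the displayed run satisfies $x^{f+\Pi}=x^f$. The counter forces $T$ to divide $\Pi$, while $m\le\poly(|\omega|)$.
\end{proof}

\begin{remark}
For unit instances, \eqref{eq:obj} agrees up to scaling and an additive constant with the objectives of \cite{AW,AGH}, and with that of \cite{Kadota} for reliable links and one slot per frame. These problems are therefore PSPACE-complete as well. So is the unit-service case of the model of \cite{BSKS} once weights are allowed.
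\end{remark}

\subsection{Random Service Times}

\begin{theorem}\label{thm:exp}
\textsc{MinAge} is EXPTIME-complete, even for coin instances whose weights are ratios of integers bounded by a fixed polynomial in $m$. Consequently, for some $c>0$, every algorithm for \textsc{MinAge} takes time at least $2^{|I|^c}$ on infinitely many inputs $I$.
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:upper}. Let $L\in\mathrm{EXPTIME}$, take $\Phi$ and $T$ from Proposition~\ref{prop:checker}, and consider $I_{\rm coin}(\Phi)$. Both $T$ and $\Lambda/\kappa$ are at most $J\cdot\poly(|\omega|,W)$. Hence some admissible $W=O(\log J+\log|\omega|)$ satisfies
\begin{equation}\label{eq:W}
16\,T^2\,2^{-W/3}\le\frac14,\qquad 2e^{-W/18}\le\frac{\kappa}{8\Lambda}.
\end{equation}
For this $W$, the instance has size $\poly(|\omega|)$. We claim that
\begin{equation}\label{eq:gap}
\omega\in L\ \Rightarrow\ \Dopt\le\Delta^*+\frac{\kappa}{8\Lambda},
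\qquad
\omega\notin L\ \Rightarrow\ \Dopt\ge\Delta^*+\frac{\kappa}{4\Lambda}.
\end{equation}
The first implication is Proposition~\ref{prop:yes}. For the second, let $\omega\notin L$. By Proposition~\ref{prop:gaps}(i), it suffices to show that a window of $\Lambda$ slots is clean with probability at most $3/4$, whatever the policy and the past. Condition on the history through its first $\Lambda_0$ slots. We may assume that these are clean, so the data of Proposition~\ref{prop:layout} are fixed.

\emph{Step 1.} Call a later transmission of a coin source in the window \emph{reckless} if it would cover a blocked slot when long. This property is known when the transmission starts. The first reckless transmission is long with probability $1/2$, and then the window is not clean. So the probability that the window is clean and contains a reckless transmission is at most $1/2$.

\emph{Step 2.} Suppose that the window is clean and contains no reckless transmission. A coin source on a clause line would pass an anchor, where both cells adjacent to its footprint are closed, and this would be reckless. So all coin sources are on the coin line. Fix a copy as in Proposition~\ref{prop:layout}(iii) that contains a coin source, and consider the run that it displays.

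By Proposition~\ref{prop:checker}(i), some frame has $x_1^f=0$. In every such frame, the coin source has height $6+f\theta$ at the gate. If the renumbering reversed time, a long transmission there would cover the closed cell at height $5+f\theta$, which would be reckless. So the renumbering preserves the direction of time. A long transmission there then covers height $8+f\theta$, which the token of $x_1$ also covers. By Proposition~\ref{prop:layout}(ii), the transmission is not long. Therefore $x_1^f\ge B_f$ for all $f$, where $B_f$ indicates that the coin source's transmission at the gate of frame $f$ is long.

\emph{Step 3.} The direction of time, the lines, and the choice of the copy depend only on the first $\Lambda_0$ slots. If they are not as in Step 2, the event of Step 2 is empty. Otherwise, let $\mathcal H_f$ be the history up to the start of the gate transmission of frame $f$, without its service time. Then $B_f$ is fair given $\mathcal H_f$. By \eqref{eq:timing}, $x^f$ is $\mathcal H_{f+3}$-measurable. To define these variables on all sample paths, stop at the first fault, take fresh fair bits for the remaining $B_f$, and set the undetermined states to $0$. By Proposition~\ref{prop:checker}(iii) and \eqref{eq:W}, the event of Step 2 has probability at most $1/4$.

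This proves \eqref{eq:gap}, and we take $\beta=\Delta^*+\kappa/(8\Lambda)$. The time bound follows by applying the reduction to a language in EXPTIME that cannot be decided in time $O(2^{|\omega|})$ \cite{HS}.
\end{proof}

\begin{remark}
The policies in Proposition~\ref{prop:yes} never wait, while the lower bounds hold for all policies. The hardness results therefore remain true if the waiting times are confined to any set of integers that contains $0$. In particular, they hold for the zero-wait sampler.
\end{remark}

\section{Approximation and Compact Controllers}

The gap in \eqref{eq:gap} is exponentially small. We now show that much coarser accuracy is still out of reach.

\begin{theorem}\label{thm:apx}
For some $c>0$, it is PSPACE-hard to approximate $\Dopt$ within a factor $1+m^{-c}$ on coin instances. In particular, there is no fully polynomial-time approximation scheme for $\Dopt$ unless $\mathrm{P}=\mathrm{PSPACE}$.
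\end{theorem}
\begin{proof}
Apply the proof of Theorem~\ref{thm:exp} to a PSPACE-complete language, with $J\le\poly(|\omega|)$. Add unused variables so that $m\ge\nu\ge|\omega|$. Then $\Lambda/\kappa\le\poly(m)$ and $\Delta^*=O(m)$. The two bounds in \eqref{eq:gap} thus differ by a factor of at least $1+1/\poly(m)$.
\end{proof}

One might still hope for an optimal rule that is as easy to run as MAF, even if its value is hard to compute. A \emph{controller} is a Boolean circuit together with an initialized memory register. At each decision epoch, it maps the register and the last observed service time to a decision and a new content of the register. Its size includes the register. Any polynomial-time index rule that stores the ages with polynomially many bits is a controller of polynomial size.

\begin{theorem}\label{thm:ctrl}
Suppose that every coin instance has an optimal controller whose size is bounded by a fixed polynomial in the length of the instance. Then $\mathrm{PSPACE}=\mathrm{EXPTIME}$.
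\end{theorem}
\begin{proof}
Use the instance in the proof of Theorem~\ref{thm:exp}. A \emph{configuration} at the start of a slot consists of the register, the status of the current or most recent transmission or wait, and the time since the last sample of each light source $l$, capped at $k_l'$. Under a controller, the configurations form a Markov chain whose transitions determine the faults. Let $\phi$ be the probability of a fault within $\Lambda$ slots, for a given controller and starting configuration.

If $\omega\in L$, an optimal controller has fault rate at most $1/(8\Lambda)$, by \eqref{eq:gap} and Proposition~\ref{prop:gaps}(i). So some configuration has $\phi\le1/7$. If $\omega\notin L$, then $\phi\ge1/4$ for every controller and configuration, because Steps 1--3 above use nothing about the past.

We can enumerate all controllers of the given size and all configurations in polynomial space. After adding an absorbing fault state, $\phi$ is an entry of the $\Lambda$-th power of a stochastic matrix of exponential size, whose entries are computable in polynomial time. Recursive squaring has depth $O(\log\Lambda)$, and polynomially many bits per entry give $\phi$ to within $1/100$. Recomputing entries when they are needed takes polynomial space. Hence $L\in\mathrm{PSPACE}$.
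\end{proof}

\section{Conclusion}

We determined the complexity of joint sampling and scheduling for the weighted average age. The problem is PSPACE-complete with unit service times and EXPTIME-complete with random ones, so an exact method cannot escape the curse of dimensionality. These are worst-case results. They do not exclude approximation to a fixed accuracy, and they do not concern the symmetric sampling problem of \cite{BSKS}. Our EXPTIME-hardness proof uses two service time distributions. For weighted sources with one common distribution, and for unit slots with packet erasures, we obtain PSPACE-hardness and leave EXPTIME-hardness open.

\begin{thebibliography}{99}\small
\bibitem{AW} M. H. Ammar and J. W. Wong. The design of teletext broadcast cycles. \emph{Performance Evaluation} 5(4):235--242, 1985.
\bibitem{AGH} S. Anily, C. A. Glass, and R. Hassin. The scheduling of maintenance service. \emph{Discrete Appl. Math.} 82:27--42, 1998.
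\bibitem{BBNS} A. Bar-Noy, R. Bhatia, J. Naor, and B. Schieber. Minimizing service and operation costs of periodic scheduling. \emph{Math. Oper. Res.} 27(3):518--544, 2002.
\bibitem{BSKS} A. M. Bedewy, Y. Sun, S. Kompella, and N. B. Shroff. Age-optimal sampling and transmission scheduling in multi-source systems. arXiv:1812.09463, 2018.
\bibitem{BSKSj} A. M. Bedewy, Y. Sun, S. Kompella, and N. B. Shroff. Optimal sampling and scheduling for timely status updates in multi-source networks. arXiv:2001.09863, 2020.
\bibitem{CKS} A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. \emph{J. ACM} 28(1):114--133, 1981.
\bibitem{Condon} A. Condon. Space-bounded probabilistic game automata. \emph{J. ACM} 38(2), 1991.
\bibitem{Fotakis} D. Fotakis, S. Kanellopoulos, G. Mitropoulos, A. Pagourtzis, C. Papadimitriou, C. Pergaminelis, and T. Tolias. Pinwheel scheduling is PSPACE-complete. arXiv:2611.34869, 2026.
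\bibitem{GAU} E. O. Gamgam, N. Akar, and S. Ulukus. Minimizing age of information with generate at will status updates and age-agnostic cyclic scheduling. arXiv:2311.18791, 2023.
\bibitem{GKR} S. Goldwasser, Y. T. Kalai, and G. N. Rothblum. Delegating computation: Interactive proofs for muggles. \emph{J. ACM} 62(4), 2015.
\bibitem{HS} J. Hartmanis and R. E. Stearns. On the computational complexity of algorithms. \emph{Trans. Amer. Math. Soc.} 117:285--306, 1965.
\bibitem{HYE} Q. He, D. Yuan, and A. Ephremides. Optimal link scheduling for age minimization in wireless systems. \emph{IEEE Trans. Inf. Theory} 64(7), 2018.
\bibitem{Kadota} I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano. Scheduling policies for minimizing age of information in broadcast wireless networks. \emph{IEEE/ACM Trans. Netw.} 26(6), 2018.
\bibitem{KYG} S. Kaul, R. D. Yates, and M. Gruteser. Real-time status: How often should one update? In \emph{IEEE INFOCOM}, 2012.
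\bibitem{KS} C. Kenyon and N. Schabanel. The data broadcast problem with non-uniform transmission times. \emph{Algorithmica} 35(2), 2003.
\bibitem{KSY} C. Kenyon, N. Schabanel, and N. Young. Polynomial-time approximation scheme for data broadcast. In \emph{ACM STOC}, 2000.
\bibitem{KM} R. Kleinberg and A. Mishra. NP-hardness and a PTAS for the pinwheel problem. arXiv:2604.13974, 2026.
\bibitem{KLS} Y. Kobayashi, B. Lin, and J. Swernofsky. Dense pinwheel packing is strongly NP-complete. arXiv:2609.20075, 2026.
\bibitem{vL} J. H. van Lint. \emph{Introduction to Coding Theory}, 3rd ed. Springer, 1999.
\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff, and N. Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM} 39(4):859--868, 1992.
\bibitem{MKS} A. Mukherjee, J. Kuri, and C. Singh. Lagrange index based scheduling for minimizing age of updates from heterogeneous sources. arXiv:2604.18077, 2026.
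\bibitem{Orlin} J. B. Orlin. The complexity of dynamic languages and dynamic optimization problems. In \emph{ACM STOC}, 1981.
\bibitem{PT} C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of optimal queuing network control. \emph{Math. Oper. Res.} 24(2):293--305, 1999.
\bibitem{Puterman} M. L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem{SV} K. Saurav and R. Vaze. Scheduling to minimize age of information with multiple sources. arXiv:2204.02953, 2022.
\bibitem{Savitch} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.} 4(2):177--192, 1970.
\bibitem{Shamir} A. Shamir. IP = PSPACE. \emph{J. ACM} 39(4):869--877, 1992.
\bibitem{Shen} A. Shen. IP = PSPACE: Simplified proof. \emph{J. ACM} 39(4):878--880, 1992.
\bibitem{Sun} Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, and N. B. Shroff. Update or wait: How to keep your data fresh. \emph{IEEE Trans. Inf. Theory} 63(11), 2017.
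\bibitem{Yates} R. D. Yates. Lazy is timely: Status updates by an energy harvesting source. In \emph{IEEE ISIT}, 2015.
\bibitem{YK} R. D. Yates and S. Kaul. Real-time status updating: Multiple sources. In \emph{IEEE ISIT}, 2012.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

Scale the weights to be positive integers. Let $\hat y$ be the largest possible service time, and put
\[
X_0=m\hat y,\qquad \hat g=2X_0\sum_lw_l,\qquad \Gamma=8m\hat g,\qquad X_j=\Gamma^jX_0,\qquad A=X_m+2X_0 .
\]
Round robin shows that $\Dopt\le\hat g$. In the \emph{truncated model}, each age $a_l$ is replaced by $\min\{a_l,A\}$ at every decision epoch. This is a finite semi-Markov decision problem. Its state at the first epoch at or after time $A$ depends only on the decisions and service times, and not on the initial state. Hence its optimal average cost $g$ is independent of the initial state. A finite problem with this property has a solution $h$ of Bellman's equation \cite[Sections 9.1 and 11.4]{Puterman},
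\begin{equation}\label{eq:bellman}
h(a)=\min_{\text{decision}}\E\Big[\int_{\text{stage}}\Big(\sum_lw_l\Delta_l(t)-g\Big)dt+h(a')\Big],
\end{equation}
where $a'$ is the next state. Truncation only lowers costs, so $g\le\Dopt$. We prove equality.

\emph{Step 1: bounds on $h$.} From a componentwise smaller state, imitate an optimal policy for a larger state until the two states coincide. This shows that $h$ is nondecreasing.

Run an optimal policy from state $0$. Let $\tau_l$ be the first delivery time of source $l$ or the first epoch at or after time $A$, whichever is earlier. Applying \eqref{eq:bellman} up to $\tau_l$ and using $h\ge h(0)$ gives $w_l\E[\tau_l^2]/2\le g\E[\tau_l]$. Hence $w_l\E[\tau_l]\le2g$. Imitating this policy from state $a$ adds at most $\sum_lw_la_l\E[\tau_l]$ to the cost before the states coincide. Therefore
\begin{equation}\label{eq:lip}
0\le h(a)-h(0)\le2\hat g\sum_la_l .
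\end{equation}

\emph{Step 2: very old sources have priority.} Let $X\ge X_0$. Suppose that $\mathcal L=\{l:a_l>X\}$ is nonempty and that all its members have $a_l>\Gamma X$. We claim that every minimizer in \eqref{eq:bellman} serves a member of $\mathcal L$.

Now let $\tau_l$ be the first delivery time of $l$, and let $\Psi$ be the minimum over policies of $\E\sum_{l\in\mathcal L}(w_la_l-g)\tau_l$. The coefficients exceed $\Gamma X-g>0$. Any stage other than the first service of a member of $\mathcal L$ can be deleted, with its outcome simulated privately. So the minimum is attained by serving each member once, without interruption. Also, a policy that starts with any other stage has value at least $\Psi+\Gamma X-g$.

The minimizing policy finishes within time $X_0$. During this time, all ages other than those of undelivered members stay at most $2X$. By \eqref{eq:bellman} and \eqref{eq:lip},
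\[
h(a)-h(0)\le\Psi+m\hat gX+\hat gX+4m\hat gX\le\Psi+6m\hat gX .
\]
Suppose that an optimal policy starts with another stage. Apply \eqref{eq:bellman} up to $\max_{l\in\mathcal L}\tau_l$, first with a bounded number of stages and then by monotone convergence. This gives
\[
h(a)-h(0)\ge\E\sum_{l\in\mathcal L}(w_la_l-g)\tau_l\ge\Psi+\Gamma X-g\ge\Psi+7m\hat gX,
\]
which is a contradiction.

\emph{Step 3.} If some age exceeds $X_m$, then one of the $m$ intervals $(X_j,X_{j+1}]$, $0\le j<m$, contains no age. By Step 2, the optimal policy serves a source older than $X_0$. If this happens at $m$ consecutive epochs, then $m$ distinct sources are served, and afterwards all ages are at most $X_0$. Starting from $0$, no age thus ever exceeds $X_m+(m+1)\hat y\le A$. The truncation never acts, so $g=\Dopt$.

The number $A$ has polynomially many bits. The value $g$ is the largest number for which some $h$ satisfies \eqref{eq:bellman} with ``$\le$''. This is a linear program of exponential size, so it can be solved in exponential time. For a unit instance, $g$ is the least mean cost of a cycle in a graph with $(A+1)^m$ vertices. A cycle of mean cost at most $\beta$ can be guessed one vertex at a time in polynomial space, and nondeterministic polynomial space equals PSPACE \cite{Savitch}. \qed

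\section{Proof of Proposition~\ref{prop:gaps}}\label{app:gaps}

For an integer $t$, let $t^*\le t+1$ be the first decision epoch at or after $t$. Let $G$ range over the gaps of source $l$ that end before $t^*$, and let $\alpha_l=t^*-\sum_GG$. The age equals the time since the last sample, except that it is larger by $G$ during the service that follows a gap $G$. That service time is independent of the past. Hence
\[
\E\int_0^{t^*}\Delta_l(s)\,ds=\E\Big[\sum_G\Big(\frac{G^2}{2}+G\,\E[Y_l]\Big)+\frac{\alpha_l^2}{2}\Big].
\]
Moreover,
\[
w_l\Big(\frac{G^2}{2}+G\,\E[Y_l]\Big)=\frac{w_l}{2}(G-k_l)(G-k_l')+w_l\gamma_lG-\frac{w_lk_lk_l'}{2}.
\]
The last fraction is $1$ for a unit source and $2$ for a coin source. Let $N_{\rm all}$, $N_{\rm coin}$, $N_{\rm long}$, and $N_{\rm idle}$ count all transmissions, those of coin sources, the long ones, and the idle slots before $t^*$. Then $t^*=N_{\rm all}+N_{\rm long}+N_{\rm idle}$ and $\E[N_{\rm coin}]=2\E[N_{\rm long}]$. Summing over the sources gives
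\[
\E\int_0^{t^*}\sum_lw_l\Delta_l(s)\,ds=\Delta^*\E[t^*]+\E[\Xi],
\]
where
\begin{equation}\label{eq:xi}
\Xi=\sum_l\sum_G\frac{w_l}{2}(G-k_l)(G-k_l')+N_{\rm idle}-N_{\rm long}
+\sum_lw_l\Big(\frac{\alpha_l^2}{2}-\gamma_l\alpha_l\Big).
\end{equation}

(i) For a light source, $(G-k_l)(G-k_l')$ is a nonnegative integer. It is at least $1$ if $G<k_l$, and at least $G-k_l'$ if $G>k_l'$. So it bounds the number of faults (F3) and (F4) caused by this gap.

Next, consider a gap of the background other than its first. Suppose that it contains $j$ light transmissions, of which $i$ are long. Then $G\ge1+j+i$, and its penalty is
\[
\tfrac12(G-1)(G-2)\ge\max\{G-2,0\}\ge i+\max\{j-1,0\}.
\]
This pays for the gap's share of $N_{\rm long}$ and for its faults (F2). The first gap falls short by at most $1$. The faults (F1) are counted by $N_{\rm idle}$. The unfinished gap of source $l$ accounts for at most $\alpha_l$ faults and long transmissions, and the quadratic term in $\alpha_l$ pays for these up to a constant. Thus $\Xi\ge\kappa\cdot(\text{number of faults before }t^*)-O(1)$, which proves (i).

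(ii) Here $N_{\rm idle}=0$ and all $\alpha_l$ are bounded. After its first gap, the background has gap $3$ around each long transmission, with penalty $1$, and gap $1$ or $2$ otherwise. These penalties cancel $N_{\rm long}$ in \eqref{eq:xi} up to a constant. A legal gap has no penalty, and a skip has penalty at most $(k_l+2)/k_l\le2$. Hence $\E[\Xi]\le2\epsilon t+O(1)$. \qed

\section{Proof of Proposition~\ref{prop:checker}}\label{app:checker}

\emph{The game.} EXPTIME equals alternating polynomial space, and PSPACE equals alternating polynomial time \cite{CKS}. After inserting dummy moves, we obtain a game in which two players alternate. Its positions lie in $\{0,1\}^u$ with $u=\poly(|\omega|)$, its legal moves are given by a Boolean formula $A(s,s')$ of polynomial size, and a player who cannot move loses. Define $\mathrm{Win}_0=0$ and, reusing the variables $s$,
\begin{equation}\label{eq:win}
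\mathrm{Win}_{i+1}(s)=\exists s'\Big(A(s,s')\wedge\forall s\ \neg\big(A(s',s)\wedge\neg\mathrm{Win}_i(s)\big)\Big).
\end{equation}
Then $\omega\in L$ exactly when $\mathrm{Win}_i(s_{\rm init})=1$, for any $i\ge2^u$. If $L\in\mathrm{PSPACE}$, any $i$ above a polynomial bound suffices.

\emph{Arithmetization.} We follow \cite{Shen}. The polynomial $X^W+X^{W/2}+1$ is irreducible over $\mathrm{GF}(2)$ for $W=2\cdot3^j$ \cite{vL}. It identifies $\{0,1\}^W$ with a field $\mathbb F$. Write $A$ with $\neg$ and $\wedge$, and read these as $g\mapsto1-g$ and multiplication. For a polynomial $g$ in $z=(s,s')$, let $g|_0$ and $g|_1$ be the results of setting $z_i$ to $0$ and $1$. On Boolean points, \eqref{eq:win} is a composition of the operators
\[
g\mapsto1-g,\qquad g\mapsto A(s,s')g,\qquad g\mapsto A(s',s)g,\qquad g\mapsto g|_0\,g|_1 .
\]
After each of these, apply $g\mapsto(1-z_i)g|_0+z_i\,g|_1$ for $i=1,\ldots,2u$ in turn. This preserves the values on Boolean points and makes $g$ multilinear.

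We obtain polynomials $g_0=0,g_1,\ldots,g_J$, each arising from the previous one by a single operator. Their degree in each variable is at most some $\delta=\poly(|\omega|)$, and we may assume that $J\ge\delta$. With $z^*=(s_{\rm init},0)$, we have $g_J(z^*)=1$ exactly when $\omega\in L$. The list of operators is periodic, so the $j$-th operator and its index $i_j$ can be computed from $j$ in polynomial time. We put $i_j=1$ if the operator has no index.

Let $g^*_{j,z}$ be the univariate polynomial obtained from $g_{j-1}$ by fixing all coordinates except $i_j$ as in $z$. The $j$-th operator computes $g_j(z)$ from $z$ and the values of $g^*_{j,z}$ at $0$, $1$, and $z_{i_j}$.

\emph{The formula.} Each state contains a counter modulo $T=JW$, which advances by one at each step. A cycle of the counter consists of rounds $j=J,J-1,\ldots,1$, of $W$ states each. Throughout round $j$, the state holds a fixed pair $(z,v)$, read as the claim $g_j(z)=v$, and a fixed univariate polynomial $\tilde g$ of degree at most $\delta$. The following rules apply.
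\begin{enumerate}
\item In round $J$, the claim is $(z^*,1)$.
\item The $j$-th operator, applied with $\tilde g$ in place of $g^*_{j,z}$, must give $v$.
\item The bits $x_1$ of the $W$ states of the round are collected in a buffer and form $\rho\in\mathbb F$. At most $2W/3$ of them may equal $1$.
\item The next claim is $(z',\tilde g(\rho))$, where $z'$ is $z$ with coordinate $i_j$ replaced by $\rho$. After round $1$, we require $\tilde g(\rho)=0$ and start a new cycle.
\end{enumerate}
These rules can be tested on pairs of consecutive states by a circuit of polynomial size. Adding its gate values to $x'$ gives $\Phi$. Every run $x^0,\ldots,x^{2T}$ contains a complete cycle, so rule 3 gives (i).

\emph{Proof of (ii).} Start a cycle with $x_1^0=0$, and always take $\tilde g=g^*_{j,z}$. Then all claims are true, whatever the reports are. Report $x_1^f=B_f$, unless the round already contains $2W/3$ ones, in which case report $0$. We can have $x_1^f<B_f$ only if more than $2W/3$ of the at most $W$ fair bits of the round equal $1$. By Hoeffding's inequality, this has probability at most $e^{-W/18}$.

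\emph{Proof of (iii).} In a complete cycle, the first claim is false and the final claim about $g_0$ is true. So some round, starting at an index $f<2T$, turns a false claim into a true one. In that round, $\tilde g\ne g^*_{j,z}$ by rule 2, and $\tilde g(\rho)=g^*_{j,z}(\rho)$ by rule 4. Hence $\rho$ lies in a set of at most $\delta$ strings that is determined by $x^f$.

Fix $f$, condition on $\mathcal H_{f+3}$, and fix one of these strings. By rule 3, we may assume that it has at least $W/3$ zeros. The reports can spell it only if at least $W/3-3$ specified bits among $B_{f+3},\ldots,B_{f+W-1}$ are zero. This has probability at most $2^{3-W/3}$. A union bound over $f$ and the strings gives $2T\delta\,2^{3-W/3}\le16T^22^{-W/3}$. \qed

\section{Proof of Lemma~\ref{lem:board}}\label{app:board}

We work in frame $0$. Lines cross only at steps $a+b$, and these fall in three ranges.
\begin{itemize}
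\item In $[1,D]$, the coin line crosses the variable lines. The lines of $x^0$ are in their fan. Those of $\bar x^{-1}$ are in their hold phase, at heights at most $8\nu+4-\theta/2\le-4$.
\item In $[2\theta,2\theta+2D)$, the clauses of $\Phi$ cross the lines of $\bar x^{-1}$ and $x^0$. All are in their hold phase.
\item In $[6\theta,6\theta+2D)$, the clauses of $x^0=\bar x^0$ cross the lines of $x^0$ and $\bar x^0$. All are in their hold phase.
\end{itemize}
No anchor and no first hold step is a crossing.

(i) Such a walk visits all columns of its residue class modulo $N$, and there are at least $n$ of them. If the class is not a line, at most $2D+1<n$ of these columns contain open cells. So the walk follows a line.

On a variable or clause line, every walk uses the anchor. On the coin line, the height is at most $8$ at step $\theta+1$ and at least $8$ at step $\theta+2$. So it is $7$ or $8$ at step $\theta+1$, and the footprint there contains height $8$.

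(ii) At the first hold step, the open lanes are the options. They are multiples of $4$, so the walk is at an option $y$. To rise during the hold phase, it needs an open cell at height $y+2$. Every open lane that it meets in this phase is a multiple of $4$, except for lane $6$ at a crossing with the coin line, where $y\le-4$. So the walk stays at $y$.

Each clause walk thus chooses a literal. Where it crosses the line of that literal's variable, the two heights differ, so the literal is true. This gives $x^{f-1}=\bar x^{f-1}$ and $\Phi(\bar x^{f-1},x^f)$ for $f_0<f\le f_1$.

If $x_1^0=0$, the walk of $x_1$ has height $8$ at its anchor and in its hold phase. Heights never decrease, so it has height $8$ at the gate. The coin walk has height at least $6$ at step $0$ and at most $8$ at step $\theta+1$. At the gate, heights $7$ and $8$ would overlap the walk of $x_1$, so its height is $6$.

(iii) Each clause chooses a true literal. Each variable or clause walk climbs to its option during the fan, holds, and climbs to the next anchor during the ramp. This is possible because $\max O-o<\theta$. The walks of $x_2,\ldots,x_\nu$ stay level through step $1$, and the walk of $x_1$ rises to $9$ at the gate if $x_1^0=1$. All other steps that depend on $x^0$ lie in columns after the gate.

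In each of the last two crossing ranges, different variables have disjoint sets of options. So a clause walk that has chosen a true literal is at distance at least $4$ from every variable walk that it crosses. In the first range, the coin footprint and the cell above it have heights $6,7,8$. The variable walks other than that of $x_1$ are at heights at least $16$ or at most $-4$. The walk of $x_1$ uses height $8$ exactly when $x_1^0=0$. Finally, height $y_s+2$ is open by definition. \qed

\section{Proof of Lemma~\ref{lem:arith}}\label{app:arith}

(i) Write $c=rK+y$ and $c'=r'K+y'$, with distinct $r,r'\in[0,N)$ and $|y-y'|<10\theta$. Since $N$ is coprime to $15$, we have $15(r-r')=jN+r''$ with $0<r''<N$ and $|j|\le15$. Then
\[
15(c-c')\equiv r''K-j\theta+15(y-y')\pmod P,
\]
and so $\|15(c-c')\|\ge K-165\theta\ge1000$.

If $c'=c+ue_3$ with $|u|\le100$, then $\|15(c-c')\|\le500$. So both residues come from the same column. We get $3(y'-y)\equiv-u\pmod P$. Both sides are smaller than $P/2$ in absolute value, so they are equal.

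(ii) The residue $e_q$ is odd and invertible, and $1=-qe_q$. A footprint that starts at an even residue $t+ie_q$ is a lane. A footprint that starts at an odd residue $t+ie_q$ meets the two lanes $t+(i\pm q)e_q$. All the coefficients of $e_q$ that arise are distinct. If $t$ is even, they are the even integers from $1-q$ to $2q-2$. If $t$ is odd, there are $(q-1)/2+(q+1)$ of them.

(iii) There are at most $P/2$ labels, and they are polynomially bounded by Chebyshev's estimate. They exceed $\Omega$, so they are coprime to $15NP$. Condition \eqref{eq:generic} excludes at most $S(2S+3)$ residues of $k$ modulo $p$. Hence, among $\Omega$ consecutive terms of a progression whose difference is coprime to $p$, at most $S(2S+3)$ fail to be generic for $p$.

The candidates for $M$ form a progression with difference $3N$. The two token gaps then have differences $3nQ$ and $3(n+1)Q$. The private labels together exclude at most $(P/2)(2S(2S+3)+1)<\Omega$ of the first $\Omega$ candidates, so a search finds $M$.

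For a link or probe, $A$ is coprime to $q$ and to all labels that are not its own. The candidates for $k$ form a progression with difference $A$, and the same count applies. Each $A$ contains at most seven private labels, so all numbers are at most $\poly(D)$. \qed

\section{Proof of Proposition~\ref{prop:yes}}\label{app:yes}

For $0\le\mu<M$, place the open cell $(r,y)$ of copy $\mu$ at slot $\mu Q+r\hat K+y$. The residue of this slot modulo $P$ determines the cell up to frame shifts, and a frame shift adds $MQ$. So these slots are all distinct, and they form exactly one class modulo $Q$ over each residue in $F$. Within a copy, the slots are ordered by column.

\emph{Walls.} There remain $(p_0|V|-|F|)/2$ lanes modulo $Q$ over $V$. Put one wall with label $p_0$ on each. A lane with private label $p$ has $p$ lifts modulo $Pp$. Put its walls on all but $11$ of them.

\emph{Links and probes.} By Lemma~\ref{lem:arith}(i) and (ii), the orbit of a probe meets $V$ only in the lane $c$ for which it was created, and this lane is one of its footprints. So different links and probes have different orbits. At most $4+7=11$ of these orbits meet a given private lane, and we reserve a different free lift of that lane for each.

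Such a source transmits at the times $t+ik+j(qk+1)$, with $0\le i<q$ and $j\in\Z$, where $t$ is congruent modulo $P$ to the base of its orbit. Its gaps are legal, and its period $qk+1$ is a multiple of $A$. Each lane of the orbit is met by one footprint. By the Chinese remainder theorem, we can therefore choose $t$ so that the source uses its reserved lift of every private lane. For a probe, we can also prescribe $t$ modulo $R$, because $p_0M$ is coprime to the private labels. We let the two probes of a lane use that lane in copies $M-2$ and $M-1$.

\emph{Tokens.} In each of the copies $0,\ldots,M-3$, put one token on each line, namely one created for that line. From frame $1$ on, the tokens follow the walks of Lemma~\ref{lem:board}(iii). The background transmits whenever the channel is free and no light source is due.

In $I_{\rm unit}(\Phi)$, all copies follow the given run. The covered sets are disjoint and there are no skips, so Proposition~\ref{prop:gaps} gives $\Dopt=\Delta^*$.

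In $I_{\rm coin}(\Phi)$, each copy follows its own run from Proposition~\ref{prop:checker}(ii), where $B_f$ indicates that its gate transmission in frame $f$ is long. This transmission starts at height $6+f\theta$, so $B_f$ is known when the slot at height $8+f\theta$ begins. Hence the policy is causal. By Lemma~\ref{lem:board}(iii), a conflict arises only if $B_f=1$ and $x_1^f=0$. In that case, the token of $x_1$ omits its gate transmission, which creates one skip. There are fewer than $R$ copies, and each has one gate every $R$ slots. So Proposition~\ref{prop:gaps}(ii) applies with $\epsilon=e^{-W/18}$. \qed

\section{Proof of Proposition~\ref{prop:layout}}\label{app:layout}

The periodic extensions of two walls cover disjoint sets, since an overlap would recur within the first $\Lambda_0$ slots. These slots also contain more than $S+1$ transmissions of every light source, and $\Lambda_0>10R$. Steps 1--4 use only these slots.

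\emph{Step 1: the labels occupy disjoint lanes.} Let $C_p\subset\Z_P$ be the set of residues covered by the walls with label $p$. For different labels, the periods have greatest common divisor $P$. By the Chinese remainder theorem, the sets $C_p$ are therefore disjoint.

For a private label, $|C_p|\ge2$. The walls with label $p_0$ cover $p_0|V|-|F|$ residues modulo $Q$, and $|F|<p_0$, so $|C_{p_0}|\ge|V|$. These lower bounds add up to $P$. Hence they are all equalities, and each private $C_p$ is a pair of adjacent residues.

A \emph{hole} of label $p$ is an unblocked residue modulo $Pp$ that lies over $C_p$. A private label has $22$ holes and $p_0$ has $|F|$, so there are at most $11P$ holes in total. If a maximal interval of $C_{p_0}$ had odd length, each of its $p_0$ lifts would contain a hole, which is too many. So all these intervals have even length. After shifting time, every private $C_p$ is therefore a lane. Let $\sigma$ be the injective map that sends the lane with private label $p$ to $C_p$.

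\emph{Step 2: each source uses its own labels.} Consider $S+1$ consecutive transmissions of a token, link, or probe. Two of them that are $s$ apart start at times that differ by $sk+j$, with $0\le j\le s$. By \eqref{eq:generic}, their footprints cannot contain the same hole of a label that is not the source's own. So at most $11P$ of these footprints meet the sets $C_p$ of such labels. Since $S=200P$, some $15$ consecutive footprints lie entirely within the sets $C_p$ of the source's own labels.

\emph{Step 3: the links determine $\sigma$.} A link has at most seven own lanes, so two of its $15$ transmissions start at the same residue. Write the starting residues as $ue_q$. A legal gap changes $u$ by $1$ or by $1-q$. Between the two transmissions, the total change is a multiple of $P$ of absolute value at most $56$, so it is zero. This closed walk on the integers contains a downward step. It climbs only by unit steps, so it visits all $q$ values spanned by that step.

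Hence a whole $q$-orbit lies within the $(3q-1)/2$ images of the link's lanes under $\sigma$. By Lemma~\ref{lem:arith}(ii), this orbit has an even base, and these images are exactly the lanes that it meets.

Give lane $c$ the coordinate $\xi=15c/2\in\Z_{P/2}$. This is a bijection, and it turns the differences $2e_3$ and $2e_5$ into $-5$ and $-3$. We have shown that $\sigma$ maps every $4$-term progression of difference $5$ that avoids $V$ onto a progression of the same kind. The same holds for $7$-term progressions of difference $3$.

Take a progression of difference $5$ or $3$ that avoids $V$ and has at least $14$ distinct terms. Slide a block of $4$ or $7$ terms, respectively, along it. The images of consecutive blocks share all but one term, so they are translates by plus or minus the difference. The sign cannot change, because distinct blocks have distinct images. Each term is the set difference of two consecutive blocks, taken in one order or the other. Therefore
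\begin{equation}\label{eq:affine}
\sigma(\xi)=\pm\xi+\text{constant}
\end{equation}
on the progression.

The lanes of $V$ from one column form a progression of difference $15$ in $\Z_{P/2}$. By Lemma~\ref{lem:arith}(i), the arcs spanned by these progressions are separated by intervals of more than $400$ points. Within such an interval, any class modulo $3$ and any class modulo $5$ share two points at distance $15$. Two maps of the form \eqref{eq:affine} that agree at two points at distance at most $15$ are equal. So a single map \eqref{eq:affine} describes $\sigma$ on the interval.

Now take a point of an arc that is not in $V$. Its distance from the start of the arc is not divisible by both $3$ and $5$. So it lies on a progression of difference $3$ or $5$ that avoids $V$ and extends $14$ terms into both neighboring intervals. It follows that one map \eqref{eq:affine} describes $\sigma$ everywhere.

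A renumbering $t\mapsto\pm t+t_0$ that preserves lanes now makes $\sigma$ the identity, and then $C_{p_0}=V$. From here on, we order footprints by their new numbers and locate each by its lower slot. Reversing time does not change the gaps between footprints.

\emph{Step 4: the probes determine the holes of $p_0$.} Consider a probe of lane $c$ and its $15$ consecutive footprints from Step 2. Write residues as $c+ue_3$. A footprint located at $u$ consists of the residues with coefficients $u$ and $u-3$. A legal gap changes $u$ by $1$ or $-2$, and hence by $1$ modulo $3$.

By Lemma~\ref{lem:arith}(i), two consecutive locations cannot both be in $V$. So some location lies in a private lane of the probe, where $|u|\le7$. All coefficients that occur are then at most $40$ in absolute value, and those of residues in $V$ are multiples of $3$.

For the probe with base $c$, the private residues have coefficients $-5,-2,-1,1,2,4$. The only possible location with $u\equiv2\pmod3$ is $u=2$. The next location is $3$ or $0$. In both cases, the footprint contains the residue $c$.

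For the probe with base $c-2e_3$, the private residues have coefficients $-7,-5,-4,-2,-1,2$. The only possible location with $u\equiv1\pmod3$ is $u=-2$. The previous location is $-3$ or $0$. In both cases, the footprint contains the residue $c-3e_3=c+1$.

So there is a hole over every residue in $F$. Since $p_0$ has only $|F|$ holes, we conclude:
\begin{equation}\label{eq:holes}
\text{there is exactly one hole over each residue in $F$, and none over $V\setminus F$.}
\end{equation}

\emph{Step 5: the tokens walk on the board.} By Step 2, each token has a footprint over $V$, and by \eqref{eq:holes} it lies over $F$. Since $\hat K\equiv K\pmod P$, we can write its location as $\tau+r\hat K+y$, where $(r,y)$ and $(r,y+1)$ are open and $P$ divides $\tau$. By applying frame shifts to $(r,y)$, we arrange that $0\le\tau<R$. By \eqref{eq:holes}, the closed cells of the band then correspond to blocked slots.

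For a token of stride $d$, the next location is $(r+d,y)$ or $(r+d,y+1)$, and the previous one is $(r-d,y)$ or $(r-d,y-1)$. The corresponding footprints lie in the band and are unblocked, so they are open. By induction in both directions, the token performs a walk throughout the window. By Lemma~\ref{lem:board}(i), this walk follows a line. This proves (i).

Suppose that two tokens of the same copy, with offsets $\tau$ and $\tau'$, cover the same cell. The two slots are unblocked and have the same residue in $V$. By \eqref{eq:holes}, $\tau\equiv\tau'\pmod Q$. Since $\lfloor\tau/Q\rfloor=\lfloor\tau'/Q\rfloor$, we get $\tau=\tau'$. The tokens thus cover the same slot, which is impossible in a clean window. This proves (ii).

All tokens traverse a common frame within the first $\Lambda_0$ slots. By (ii) and Lemma~\ref{lem:board}(i), a copy has at most one token on each line. Let $\ell\le3D+1$ be the number of lines. There are $M\ell$ pairs of a copy and a line, and $(M-2)\ell$ tokens. So at most $2\ell$ copies have an empty line. If all $M-2$ coin sources are on the coin line, then exactly two copies contain none of them. Since $M>2\ell+2$, this proves (iii). \qed

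\end{document}
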